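# Interpolant existence in two-variable logics: undecidability with counting, exact complexity without

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is undecidable whether an implication in C², two-variable logic with counting, has a Craig interpolant in C². The same holds for the description logic ALCQIO, for explicit definability, and over finite structures. This answers a question of Wolter and Zakharyaschev. A second construction shows that interpolant existence in FO² is coN2ExpTime-complete, closing the gap left by Jung and Wolter. It also shows that the problem is undecidable for FO² with a single equivalence relation, even without equality.

## 1. Known and new results

An *interpolant* for φ → ψ in a logic L is an L-formula χ such that φ ⊨ χ ⊨ ψ and every non-logical symbol of χ occurs in both φ and ψ. *Interpolant existence* asks whether there is one. *Definition existence* asks, given a sentence γ, a formula η and a signature Σ, whether η is equivalent in all models of γ to an L-formula over Σ.

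### Best previous results

**Counting.** ALCQIO is the fragment of C² with counting (Q), inverse roles (I) and nominals (O). Any two of these features leave interpolant existence decidable:

- ALCQI has the interpolation property [5].
- For ALCIO the problem is 2ExpTime-complete [2].
- For graded hybrid logic with the universal modality but no inverses it is 2ExpTime-complete. Interpolants, when they exist, can be computed in fourfold exponential time [8].

Wolter and Zakharyaschev [17] ask whether the problem is decidable for ALCQIO and for C². Kuijer, Tan, Wolter and Zakharyaschev [11] prove undecidability when the interpolant is required to be *counting-free*.

**FO².** Both problems are 2ExpTime-hard and in coN2ExpTime [9]. The same bounds hold for equality-free FO² and for Q¹S5, the one-variable fragment of constant-domain first-order S5 [12]. See also the survey [13].

**Equivalence relations.** Both problems are undecidable for FO² with equality and *two* equivalence relations [17]. That paper asks about one equivalence relation, one transitive relation, and the equality-free case. Satisfiability with one equivalence relation is NExpTime-complete [10].

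### New results

**Theorem 1.** Interpolant existence and definition existence are r.e.-complete for C² and for ALCQIO. They remain undecidable when entailment is taken over finite structures. For interpolants this holds already for C²-sentences, and for ALCQIO-concepts without an ontology.

Since C² is decidable (see [16]), it follows that no computable function bounds the size of the smallest interpolant.

**Theorem 2.** Interpolant existence and definition existence are coN2ExpTime-complete for FO², for equality-free FO², and for Q¹S5.

The lower bounds are new. The upper bounds are those of [9, 12].

**Theorem 3.** Both problems are undecidable for FO² with one equivalence relation, and for FO² with one transitive relation, in each case with or without equality.

As in [17], the distinguished relation counts as a non-logical symbol. Theorems 1 and 3 answer all the open questions listed in [17].

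### Method

We start from two ideas of [11]. The first is to use indistinguishability to synchronise unboundedly many elements, whose number stores a counter of a Minsky machine. The second, used there for definability, is that making many copies of each element renders counting quantifiers useless.

The reduction in [11] compares a chain with a branching structure, and a C²-formula tells these apart at once. We therefore compare two elements of one structure. One sees many copies of a small hidden sample, and the other sees many copies of the rest. If they are indistinguishable, every definable property of the rest occurs in the sample. This synchronises the computation without forcing any cardinalities to agree. We then use the interpolant's own ability to count to check the counter updates.

Theorems 2 and 3 apply synchronisation to whole blocks of a structure.

## 2. Proof of Theorem 1

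### 2.1 Notation

ALCQIO-*concepts* denote subsets of a structure. They are built from ⊤, unary predicates and nominals {a}, where a is a constant, using ¬, ⊓, ⊔ and (≥k R.C). Here R is a *role*: a binary predicate P or its inverse P⁻. The concept (≥k R.C) holds at the elements with at least k R-successors in C.

We use the usual abbreviations ∃R.C, ∀R.C and (≤k R.C), and write ∃T³.C for ∃T.∃T.∃T.C. An *ontology* is a finite set of inclusions C ⊑ C′, with C ≡ C′ abbreviating two inclusions. Concepts and ontologies translate into C² in the standard way, a nominal becoming a unary predicate asserted to be a singleton.

We present a deterministic two-counter machine as a finite set of *transitions*. There is an initial state s₀ and there are two special states, acc and rej. Every other state is the source of either

- one transition that increments a counter, or
- two transitions for the same counter: a zero test, enabled when the counter is 0, and a decrement, enabled when it is positive.

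Each of these transitions has a target state. The state acc is the source of a single transition, *stop*, which has no operation and no target. No transition has source rej. Thus exactly one transition is enabled in each configuration whose state is not rej.

The run starts in (s₀,0,0). The machine *accepts* if it reaches acc and *rejects* if it reaches rej. We may assume that it empties its counters before accepting. By Minsky's simulation of Turing machines [15], rejection is r.e.-complete, and the accepting and rejecting machines are recursively inseparable.

### 2.2 The ontology

Fix a machine M. The signature Σ consists of

- unary predicates A_t (one for each transition t), Init, Y₁, Y₂, Hub;
- binary predicates F, S, G, H, T.

We also use unary predicates U, X₁, X₂, Z and constants o, c₁, c₂, d₁, d₂, p, q. These are not in Σ. In particular, Σ-concepts contain no nominals.

Let From(s) be the union of the A_t such that t has source s. Let Inc_i, Dec_i and Zero_i be the unions of the A_t such that t increments, decrements or zero-tests counter i. Empty unions are ⊥. Let Core be the union of Y₁, Y₂ and all the A_t.

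The ontology O has the following axioms, for i = 1, 2.

- **(O1)** ⊤ ⊑ (≤1 F.⊤) ⊓ (≤1 F⁻.⊤) ⊓ (≤1 T.⊤).
- **(O2)** A_t ⊑ ¬A_t′ for t ≠ t′, and A_t ⊑ ∃F.From(s) whenever t has target s.
- **(O3)** U ⊓ Init ≡ {o}, {o} ⊑ From(s₀), and U ⊑ ∀F.U ⊓ ∀F⁻.U.
- **(O4)** X_i ⊑ ¬U ⊓ ¬Init ⊓ ¬Zero_i.
- **(O5)** ∃S⁻.{c_i} ≡ X_i ⊔ (U ⊓ Inc_i), and ∃S⁻.{d_i} ≡ (∃F.X_i) ⊔ (U ⊓ Dec_i).
- **(O6)** U ⊓ Y_i ≡ {c_i}, and {d_i} ⊑ Y_i.
- **(O7)** {p} ⊑ ∀H.∀G.U, and Core ⊓ ¬U ⊑ ∃G⁻.∃H⁻.{q}.
- **(O8)** Hub ≡ {p} ⊔ {q}, {p} ⊑ ¬{q}, and Z ⊑ Hub.
- **(O9)** {a} ⊓ Z ⊑ ∃T³.{b}, and {a} ⊓ ¬Z ⊑ ∃T³.{a}, for (a,b) ∈ {(p,q),(q,p)}.

Informally, F is the passage of time, U is the sample, and X_i is the set of tokens in counter i. Axiom (O9) uses the classical pair of a hexagon and two triangles. Triangle gadgets also appear in [9, 17].

By (O1), (O8) and (O9), every model of O satisfies:

> **(1)** Z is the set of elements of Hub from which no T-path of length 3 leads back to the start.

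So Z is always first-order definable over Σ. Whether it is definable in C² depends on M.

**Proposition 4.**

**(a)** If M rejects, there is a Σ-concept D with O ⊨ Z ≡ D.

**(b)** If M does not reject, then for each k ≥ 1 there are models 𝔄 and 𝔅 of O such that:

- Z = {p,q} in 𝔄, and Z = ∅ in 𝔅;
- (𝔄,p) and (𝔅,p) satisfy the same C²-formulas over Σ whose quantifiers ∃^{≥j} all have j ≤ k.

If M accepts, 𝔄 and 𝔅 can be chosen finite.

### 2.3 Proof of Proposition 4(a)

Fix a model of O in which p and q satisfy the same Σ-concepts. We show that M does not reject. We identify concepts with their extensions and count in ℕ ∪ {∞}.

**Step 1. Every Σ-concept C that meets Core meets U.**

Let v ∈ C ∩ Core. If v ∉ U, then q satisfies ∃H.∃G.C by (O7). Hence p satisfies it too, and (O7) gives an element of C ∩ U.

**Step 2. For every Σ-concept C and i = 1, 2,**

> **(2)** |C ∩ X_i| + |C ∩ U ∩ Inc_i| = |C ∩ ∃F.X_i| + |C ∩ U ∩ Dec_i|.

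Suppose d_i satisfies a Σ-concept C′. Then C′ ⊓ Y_i meets Core, so it meets U by Step 1. By (O6), c_i satisfies C′. Since Σ-concepts are closed under negation, c_i and d_i satisfy the same Σ-concepts.

In particular, they agree on (≥j S.C) for all j, so they have equally many S-successors in C. These successors are described by (O5). The two unions there are disjoint, because X_i misses U and U is closed under F. This gives (2).

**Step 3. The model follows the run.**

Suppose the run has an n-th configuration (s_n, r₁(n), r₂(n)). We claim that there are a Σ-concept C_n and a transition t with source s_n such that

> **(3)** C_n ⊆ A_t, |C_n ∩ U| = 1, and |C_n ∩ X_i| = r_i(n) for i = 1, 2.

For n = 0, take the transition t with o ∈ A_t and put C₀ = Init ⊓ A_t. The claim follows from (O3) and (O4).

Assume the claim for n. We first check that t is enabled in the n-th configuration.

- If t is a zero test on counter i, then r_i(n) = 0 by (O4).
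- If t decrements counter i, then (2) gives r_i(n) = |C_n ∩ ∃F.X_i| + 1, which is positive.
- Other transitions have no precondition.

So t is the transition that M takes. If it is *stop*, there is no next configuration. Otherwise (2) gives |C_n ∩ ∃F.X_i| = r_i(n+1) for both i.

Put C_{n+1} = ∃F⁻.C_n. By (O1) and (O2), F is a bijection from C_n onto C_{n+1}. Therefore |C_{n+1} ∩ X_i| = r_i(n+1). By (O3), C_{n+1} contains exactly one element u of U.

By (O2), C_{n+1} ⊆ From(s_{n+1}) ⊆ Core. So u ∈ A_t′ for some t′ with source s_{n+1}. The Σ-concept C_{n+1} ⊓ ¬A_t′ lies in Core and misses U, so it is empty by Step 1. This proves the claim for n+1.

No transition has source rej, so M does not reject.

**Step 4. The definition.**

Now suppose that M rejects. By Steps 1–3, O is inconsistent with the set of all first-order sentences C(p) ↔ C(q), where C is a Σ-concept. By compactness, there is a finite set Γ of Σ-concepts such that in every model of O, p and q disagree on some member of Γ. Put

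D = Hub ⊓ ⨆_{C∈Γ} ((C ⊓ ∃T³.¬C) ⊔ (¬C ⊓ ∃T³.C)).

From an element of Z, the unique T-path of length 3 leads to the other element of Hub, so D holds. From an element of Hub outside Z it leads back to the start, so D fails. Hence O ⊨ Z ≡ D. ∎

### 2.4 Proof of Proposition 4(b)

We need a threshold version of the standard link between C² and equitable partitions [7]. The *atomic type* of a pair is the set of atoms in x, y, including equalities, that it satisfies.

**Lemma 5.** Let 𝔄 and 𝔅 be Σ-structures on the same domain, partitioned into cells. Suppose that for all cells C, C′ and every atomic type τ, the number

min(k, |{v ∈ C′ : (u,v) has atomic type τ}|)

is the same for all u ∈ C and in both structures. Then the truth value at u of a C²-formula χ(x) with thresholds at most k depends only on the cell of u, and is the same in both structures.

*Proof.* We show by induction that the truth value of a formula at (u,v), in either structure, depends only on the cells of u and v and the atomic type of (u,v). Atoms and Boolean connectives are immediate.

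Consider ∃^{≥j}y θ with j ≤ k. By induction, the set of witnesses is a disjoint union of sets {v ∈ C′ : (u,v) has type τ}, over a family of pairs (C′,τ) that depends only on the cell of u. The sizes of these sets, truncated at k, determine whether the union has at least j elements. Quantification over x is symmetric.

Finally, the hypothesis for types containing x = y shows that the cell of u determines the type of (u,u). ∎

Suppose M does not reject. Let t_n, for n ∈ N, be the transitions of its run. Either N = ℕ, or N = {0,…,ℓ} and t_ℓ is *stop*. Let r_i(n) be the value of counter i before t_n.

If N = ℕ, put J = ℕ. Otherwise put J = {0,…,m}, where m ≥ 1 bounds all counter values. The common domain of 𝔄 and 𝔅 is the disjoint union of four parts.

**Nodes.** These are the elements of N × J. Let L_n = {n} × J. Define:

- A_t as the union of the L_n with t_n = t;
- Init = L₀ and o = (0,0);
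- F as the set of edges (n,j) → (n+1,j);
- X_i = {(n,j) : 1 ≤ j ≤ r_i(n)}.

Let U₀ = N × {0}, and put

P_i = X_i ∪ (U₀ ∩ Inc_i), Q_i = (∃F.X_i) ∪ (U₀ ∩ Dec_i).

The counters are updated correctly and are zero at *stop*. So P_i ∩ L_n and Q_i ∩ L_n have the same finite size, which we call w_i(n).

**Observers.** Let Y_i consist of all triples (i,W,b), where b ∈ {0,1} and W is a set of nodes with |W ∩ L_n| = w_i(n) for every n. The S-successors of (i,W,b) are the elements of W. Put

c_i = (i,P_i,0), d_i = (i,Q_i,1), U = U₀ ∪ {c₁,c₂}.

The sets L_n, Y₁ and Y₂ partition Core. We call them *core cells*. Each has exactly one element in U and at least one outside U.

**Copies.** For each v ∈ Core there are k elements v¹,…,vᵏ, each with a G-edge to v. Each receives an H-edge from p if v ∈ U, and from q otherwise. For a core cell C, let Ĉ be the set of copies of its elements.

**Six further elements.** These are h_{e,b} for e ∈ {0,1,2} and b ∈ {0,1}. Put p = h_{0,0}, q = h_{0,1} and Hub = {p,q}. Both structures have the T-edges h_{0,b} → h_{1,b} → h_{2,b}. In addition:

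- 𝔄 has the T-edges h_{2,b} → h_{0,1−b}, and Z = {p,q};
- 𝔅 has the T-edges h_{2,b} → h_{0,b}, and Z = ∅.

Axioms (O1)–(O9) hold in both structures directly from these definitions. Both structures are finite if M accepts.

We apply Lemma 5 to the Σ-reducts. The cells are the core cells C, the sets Ĉ, and the three pairs {h_{e,0}, h_{e,1}}.

Every unary predicate of Σ is a union of cells. No edge lies inside a cell, and all edges between two given cells have the same label and direction. So for cells with no edges between them the hypothesis of the lemma is immediate. For the other pairs of cells, it suffices to count neighbours and non-neighbours.

- **F and T.** These edges form perfect matchings between cells.
- **S, between Y_i and L_n.** Each observer has w_i(n) neighbours and |J| − w_i(n) non-neighbours. Swapping two nodes of L_n induces a permutation of Y_i that exchanges their neighbourhoods. So all nodes of L_n have the same counts.
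- **G, between Ĉ and C.** Each copy has 1 neighbour and |C| − 1 non-neighbours. Each element of C has k neighbours and k(|C| − 1) non-neighbours.
- **H, between {p,q} and Ĉ.** Each copy has one neighbour and one non-neighbour. Since C meets both U and its complement, each of p and q has at least k neighbours and at least k non-neighbours.

These counts are the same in 𝔄 and 𝔅, so Lemma 5 applies. ∎

### 2.5 Completing the proof

Let primes denote the renaming of all symbols outside Σ to fresh ones. In each of the following instances, a solution exists if M rejects, by Proposition 4(a). If M does not reject, Proposition 4(b) refutes any candidate, once k is chosen at least as large as its thresholds.

**Definitions, in C² or ALCQIO.** Ask for a Σ-definition of Z under O. If M rejects, D is one.

**Interpolants for C²-sentences.** Take

(O ∧ ∃x Z(x)) → (O′ → ∃x Z′(x)).

The shared signature is Σ, and the implication is always valid by (1). If M rejects, ∃x D(x) is an interpolant. Otherwise 𝔄 satisfies the premise and the primed copy of 𝔅 falsifies the conclusion.

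**Interpolants for ALCQIO-concepts.** We internalise O with a spy point [1]. Let C_O be the intersection of the concepts ¬C ⊔ C′ over all inclusions C ⊑ C′ of O. With a fresh predicate V and constant e, put

Spy = ∃V⁻.( {e} ⊓ ⨅_a ∃V.{a} ⊓ ∀V.(C_O ⊓ ⨅_R ∀R.∃V⁻.{e}) ).

Here a ranges over the constants of O, and R over its binary predicates and their inverses.

Suppose u satisfies Spy. Then the V-successors of e include u and all constants of O, and they are closed under every R. So they induce a model of O, in which concepts over the symbols of O keep their truth values. Conversely, any model of O satisfies Spy everywhere when V is the full relation.

Take the inclusion Z ⊓ Spy ⊑ ¬Spy′ ⊔ Z′. If M rejects, D is an interpolant. Otherwise (𝔄,p) satisfies the left side and the primed copy of (𝔅,p) falsifies the right side.

All these problems are therefore r.e.-hard. They are r.e. because one can enumerate candidates and test them.

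Over finite structures, a solution exists if M rejects and none exists if M accepts. A decision procedure would separate two recursively inseparable sets. This proves Theorem 1. ∎

The concept D lies in ALCQI, while Proposition 4(b) excludes all of C². So the proof covers every language of interpolants or definitions between the two. In particular, both problems are undecidable for SHOIQ and for SROIQ, the logic underlying OWL 2.

## 3. Gluing many sentences into two

In this section x ranges over a nonempty set of *rows* and y over a nonempty set of *columns*. We treat two semantics at once.

- In the *ordinary* semantics of FO², the rows and the columns are both the domain.
- In the *matrix* semantics they are unrelated sets, and all atoms have the form P(x,y). This is a notational variant of Q¹S5: rows are worlds, columns are individuals, and ∃x is ◇.

Let ξ be an equality-free two-variable sentence that may contain Boolean parameters z₁,…,z_n, where n ≥ 3. Identify assignments to the parameters with elements of I = ℤ/2ⁿ. For i ∈ I, let ξ_i be the corresponding instance of ξ.

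In the ordinary semantics we also allow a distinguished equivalence relation E, provided it is not in the signature ρ below.

**Lemma 6.** From ξ and a finite signature ρ one can compute in polynomial time equality-free two-variable sentences α and β such that α ∧ β is unsatisfiable and the following hold.

**(a)** Suppose there are equality-free two-variable ρ-sentences θ_i such that ξ_i ⊨ θ_i for all i and ⋀_i θ_i is unsatisfiable. Then α → ¬β has an equality-free two-variable interpolant.

**(b)** Suppose a single ρ-structure 𝔐 has, for every i, an expansion 𝔐_i ⊨ ξ_i. Then α → ¬β has no two-variable interpolant. In the ordinary semantics this holds even if equality is allowed.

The construction uses a visible partition into blocks with hidden names, a device that goes back to Marx and Areces [14] and is also used in [12].

*Proof.* Fresh unary predicates J₁,…,J_n give each row and column an index ι ∈ I. Further fresh predicates J′₁,…,J′_n give a second index ι′. In the matrix semantics, J_l(x) abbreviates ∃y J_l^{row}(x,y) and J_l(y) abbreviates ∃x J_l^{col}(x,y), and likewise for J′_l. The conditions ι(y) − ι(x) = c, for c = 0, 1, 2, have formulas of size O(n²).

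Let L and K be fresh binary predicates. Let θ^L be θ with every quantifier relativised to L(x,y). Let ξ* be ξ^L with each z_l replaced by J′_l(x).

The sentence α is the conjunction of

- ∀x∀y (L(x,y) ↔ ι(y) = ι(x));
- ∀x∀y (K(x,y) → ι(y) = ι(x) + 1).

The sentence β is the conjunction of

- ∀x∀y (L(x,y) ↔ ι′(y) = ι′(x));
- ∀x∀y (K(x,y) ↔ ι′(y) − ι′(x) ∈ {1,2});
- ∀x∃y (ι′(y) = ι′(x) + 1) and ∀y∃x L(x,y);
- ∀x∀y (L(x,y) → ξ*).

Add tautologies so that the shared signature is exactly ρ ∪ {L,K}.

In a model of α or of β, *block j* is the substructure on the rows and columns of index j, using ι or ι′ respectively. At a pair (x,y) in block j, the formula θ^L holds exactly when θ holds in that block. In a model of β, the third item ensures that every block has a row and a column. The fourth says that block i satisfies ξ_i.

Under α, all K-successors of a row have the same L-predecessors. Under β, each row has two K-successors for which this fails. Hence α ∧ β is unsatisfiable.

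**(a)** Put θ_i°(y) = ∃x (L(x,y) ∧ θ_i^L). This says that the block of y has a row and satisfies θ_i. Let

χ = ⋀_{i∈I} ∀x [ ∃y (K(x,y) ∧ θ_i°(y)) → ∀y (K(x,y) → θ_i°(y)) ].

Under α, all K-successors of a row lie in one block. So α ⊨ χ.

Suppose β ∧ χ had a model. Block i satisfies θ_i. A row of index j − 1 has K-successors in blocks j and j+1. So by χ, if block j satisfies θ_i, then block j+1 does too. Going round the cycle I, every block satisfies every θ_i. This is impossible, so χ ⊨ ¬β.

**(b)** We define 𝔄 ⊨ α and 𝔅 ⊨ β. In both, the rows are the pairs (u,i) with u a row of 𝔐 and i ∈ I, and similarly for columns. The index of (u,i) is i. Predicates in ρ are evaluated in 𝔐 on the first components. The relation L holds when the indices are equal.

Put Δ = {1} for 𝔄 and Δ = {1,2} for 𝔅. Let K hold of ((u,i),(v,j)) when j − i ∈ Δ.

In 𝔅, the remaining predicates of ξ are interpreted inside block i as in 𝔐_i, and are false across blocks. If E is present, this makes it an equivalence relation. In 𝔄 let E be the identity. Then 𝔄 ⊨ α and 𝔅 ⊨ β.

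In each structure, a difference δ ∈ I is of one of four *kinds*: δ = 0, δ ∈ Δ, −δ ∈ Δ, or none of these. Since |I| ≥ 8, the kinds are mutually exclusive and all four occur. Say that the assignment ((u,i),(v,j)) in 𝔄 *matches* the assignment ((u,i′),(v,j′)) in 𝔅 if j − i and j′ − i′ have the same kind.

Matching assignments satisfy the same atoms over ρ ∪ {L,K}. In the ordinary semantics this includes reversed and diagonal atoms. It also includes x = y, which holds exactly when u = v and the difference is 0.

Suppose one variable is moved in one structure. In the other structure, move it to the same first component, and choose its index so that the difference has the same kind. This is possible because every kind occurs. The new assignments match.

By induction, matching assignments satisfy the same two-variable formulas over ρ ∪ {L,K}. So there is no interpolant. ∎

Since α ∧ β is unsatisfiable, an interpolant for α → ¬β is the same thing as a (ρ ∪ {L,K})-definition of α under α ∨ β. The lower bounds below therefore apply to definition existence as well.

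## 4. Proof of Theorem 2

A *tiling system* is a finite set of tiles with two binary relations H₁ and H₂. Let e₁ = (1,0) and e₂ = (0,1). A *tiling* of a grid assigns tiles to points so that the tiles at g and g + e_d are always H_d-related.

We use the following N2ExpTime-hard problem.

> Given a tiling system, a tile t₀ and m ≥ 2 in unary, does the torus 𝔾 = (ℤ/2^{2^m})² have a tiling that uses t₀?

Hardness follows from the standard encoding of nondeterministic computations by torus tilings with a prescribed initial word [4, Theorem 6.1.2]. To replace the word by a single tile, add a fresh copy of the tile at each position of the word. Require each copy except the last to have the next copy as its right neighbour, and let t₀ be the first copy.

Let n = m+1. View I as the set of *positions* (c,j), with c ∈ {1,2} and 0 ≤ j < 2^m. For g ∈ 𝔾, let g[c,j] be bit j of the c-th coordinate of g. Thus the points of 𝔾 are exactly the bit vectors indexed by I. The parameters z = (z₁,…,z_n) name a position.

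Put e₀ = (0,0), and let H₀ be equality of tiles.

### The sentence ξ

All atoms will have the form P(x,y), so ξ makes sense in both semantics. We use binary predicates P, Q, N₀, N₁, N₂, and A_t, B_t for each tile t. We also use five n-tuples of binary predicates, which define functions λ, μ, ω₀, ω₁, ω₂ from row–column pairs to positions.

In any structure, every row u and column v has an *address* in 𝔾:

- a(u) is the point whose zero bits are at the positions {λ(u,v) : P(u,v)};
- b(v) is the point whose zero bits are at the positions {μ(u,v) : Q(u,v)}.

Write (c′,j′) ≺ (c,j) if c′ = c and j′ < j. Define

- row(x) = ¬∃y (P(x,y) ∧ λ(x,y) = z);
- col(y) = ¬∃x (Q(x,y) ∧ μ(x,y) = z);
- carry(x) = ¬∃y (P(x,y) ∧ λ(x,y) ≺ z).

Let next₀(x) = row(x). For d = 1, 2, let next_d(x) be the exclusive or of row(x) with "the first component of z is d, and carry(x)".

Adding 1 to a number flips a bit exactly when all lower bits are 1. Hence next_d(x) gives bit z of a(x) + e_d, and col(y) gives bit z of b(y).

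Say that row x *has tile t* if ∃y A_t(x,y), and that column y *has tile t* if ∃x B_t(x,y). Let ok_d(x,y) say that x and y have H_d-related tiles.

The sentence ξ is the conjunction of the following, for d = 0, 1, 2.

- **(T1)** Every row and every column has exactly one tile, and some row has t₀.
- **(T2)** ∀x∃y N_d(x,y), and ∀y∃x N₀(x,y).
- **(T3)** ∀x∀y [ N_d(x,y) → (next_d(x) ↔ col(y)) ].
- **(T4)** ∀x∀y [ (¬ok_d(x,y) ∧ ω_d(x,y) = z) → ¬(next_d(x) ↔ col(y)) ].

It can be computed in polynomial time.

**Lemma 7.** In either semantics, ⋀_{i∈I} ξ_i is satisfiable if and only if 𝔾 has a tiling that uses t₀.

*Proof.* Take a model of all the ξ_i. The instances of (T3), taken over all positions, give

> **(4)** N_d(u,v) implies b(v) = a(u) + e_d.

The instance of (T4) at the position ω_d(u,v) gives

> **(5)** b(v) = a(u) + e_d implies ok_d(u,v).

By (T2) and (4), the rows and the columns have the same set of addresses, and this set is closed under adding e₁ and e₂. It is therefore all of 𝔾.

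By (5) for d = 0, all rows and columns with a given address have the same tile. By (5) for d = 1, 2, these tiles form a tiling. It uses t₀ by (T1).

Conversely, take a tiling that uses t₀. Let the rows and the columns both be 𝔾, and fix a surjection f : 𝔾 → I. Put λ(u,v) = f(v) and μ(u,v) = f(u). Let P(u,v) hold when u[f(v)] = 0, and Q(u,v) when v[f(u)] = 0. Then a(u) = u and b(v) = v.

Let A_t(u,v) hold when u carries t, and B_t(u,v) when v carries t. Let N_d(u,v) hold when v = u + e_d. If v ≠ u + e_d, let ω_d(u,v) be a position at which these two points differ. Otherwise ok_d(u,v) holds, and ω_d(u,v) is arbitrary. Every instance of (T1)–(T4) is then true. ∎

Apply Lemma 6 with ρ the whole signature of ξ. If there is no tiling, part (a) with θ_i = ξ_i gives an interpolant. If there is a tiling, part (b) shows that there is none. This proves coN2ExpTime-hardness for all three logics. The upper bounds of [9, 12] complete the proof of Theorem 2. ∎

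## 5. Proof of Theorem 3

One equivalence relation can enforce a family of disjoint squares in a grid. Four such families account for all the squares, and Lemma 6 lets us enforce a different family in each block.

We reduce from the problem of tiling ℤ², which is undecidable [3]. Let ρ consist of binary predicates R₁, R₂, unary predicates A_t for the tiles, and unary predicates C_a for the four *colours* a ∈ (ℤ/2)².

Let δ be the equality-free FO²-sentence saying that:

- each element has exactly one tile and exactly one colour;
- each element has an R₁-successor and an R₂-successor;
- the tiles at the ends of each R_d-edge are H_d-related.

For a colour a, let γ_a be the conjunction of

∀x∀y [ C_b(x) → ( R_d(x,y) ↔ (E(x,y) ∧ C_{b+e_d}(y)) ) ]

over the four pairs (b,d) = (a,1), (a,2), (a+e₁,2), (a+e₂,1). Take n = 3 and

ξ = δ ∧ ⋀_a ( (z₁,z₂) = a → γ_a ).

Up to equivalence, the instances of ξ are the four sentences δ ∧ γ_a. Let α and β be given by Lemma 6.

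**If ℤ² has a tiling, there is no interpolant.** Let 𝔐 be the tiled grid, with R_d the step by e_d and each point coloured by its coordinates modulo 2. For a colour a, let the E-classes be the 2×2 squares of points whose lower left corner has colour a. This expansion satisfies δ ∧ γ_a. So Lemma 6(b) applies.

**If ℤ² has no tiling, there is an interpolant.** Write ◇_d π for ∃y (R_d(x,y) ∧ π(y)), exchanging the two variables in π. For every formula π(x), the sentence δ ∧ γ_a entails

> **(6)** ∀x ( C_a(x) ∧ ◇₁◇₂π → ◇₂◇₁π ).

To see this, let u have colour a, with R₁(u,v) and R₂(v,w). Choose v′ with R₂(u,v′). By γ_a, the elements u, v, w, v′ lie in one E-class, v′ has colour a+e₂, and w has colour a+e₁+e₂. So γ_a gives R₁(v′,w), which proves (6).

The rest is the usual commutation argument for products of modal logics [6]. By König's lemma, some square {0,…,m}² has no tiling. A *path formula* of length 0 is an atom A_t(x). One of length l+1 has the form A_t(x) ∧ ◇_d π, where π is a path formula of length l.

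Let θ_a be the conjunction of δ and all instances of (6) with π a path formula of length at most 2m. This is an equality-free ρ-sentence entailed by δ ∧ γ_a. We show that ⋀_a θ_a is unsatisfiable.

Suppose it has a model. Consider paths from (0,0) to (m,m) made of right and up steps, with a tile at each point. Such a labelled path determines a path formula, using ◇₁ for right steps and ◇₂ for up steps. Call it *realised* if this formula holds somewhere in the model.

By δ, consecutive tiles on a realised path are compatible. Also by δ, the path along the bottom and right sides of the square has a realised labelling.

Suppose a realised path passes through g, g+e₁ and g+e₁+e₂. Apply (6) at the element realising g, taking for a its colour and for π the formula of the suffix starting at g+e₁+e₂. It follows that the path rerouted through g+e₂ is realised, with some tile at the new point and the same tiles at all other points.

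Reroute in this way across all m² unit squares, row by row from the bottom, and from right to left within each row. Each grid point joins the path once and keeps its tile while it is on the path. Each grid edge lies on one of the paths. This tiles {0,…,m}², a contradiction. So Lemma 6(a) gives an equality-free interpolant.

Thus α → ¬β has an interpolant exactly when ℤ² has no tiling, whether or not equality is allowed. If E is only required to be transitive, add to β the conjuncts saying that E is reflexive and symmetric. The same proof then applies. This proves Theorem 3. ∎

The same formulas give undecidability for equality-free FO² with two equivalence relations, since the second relation need not occur.

## References

1. C. Areces, P. Blackburn, M. Marx. A road-map on complexity for hybrid logics. CSL 1999.
2. A. Artale, J. C. Jung, A. Mazzullo, A. Ozaki, F. Wolter. Living without Beth and Craig: definitions and interpolants in description and modal logics with nominals and role inclusions. *ACM Trans. Comput. Log.*, 2023. arXiv:2007.02736.
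3. R. Berger. The undecidability of the domino problem. *Mem. Amer. Math. Soc.* 66, 1966.
4. E. Börger, E. Grädel, Y. Gurevich. *The Classical Decision Problem.* Springer, 1997.
5. B. ten Cate, E. Franconi, İ. Seylan. Beth definability in expressive description logics. *J. Artif. Intell. Res.* 48, 2013.
6. D. Gabbay, A. Kurucz, F. Wolter, M. Zakharyaschev. *Many-Dimensional Modal Logics: Theory and Applications.* Elsevier, 2003.
7. N. Immerman, E. Lander. Describing graphs: a first-order approach to graph canonization. In *Complexity Theory Retrospective*, Springer, 1990.
8. J. C. Jung, J. Kołodziejski, F. Wolter. Computation and size of interpolants for hybrid modal logics. arXiv:2602.15821, 2026.
9. J. C. Jung, F. Wolter. Living without Beth and Craig: definitions and interpolants in the guarded and two-variable fragments. LICS 2021. arXiv:2007.01597.
10. E. Kieroński, M. Otto. Small substructures and decidability issues for first-order logic with two variables. *J. Symb. Log.* 77, 2012.
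11. L. Kuijer, T. Tan, F. Wolter, M. Zakharyaschev. Separation and definability in fragments of two-variable first-order logic with counting. arXiv:2504.20491, 2025.
12. A. Kurucz, F. Wolter, M. Zakharyaschev. Deciding the existence of interpolants and definitions in first-order modal logic. *Log. Methods Comput. Sci.* 21(4), 2025. arXiv:2303.04598.
13. A. Kurucz, F. Wolter, M. Zakharyaschev. From interpolating formulas to separating languages and back again. arXiv:2508.12805, 2025.
14. M. Marx, C. Areces. Failure of interpolation in combined modal logics. *Notre Dame J. Formal Logic* 39, 1998.
15. M. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.
16. I. Pratt-Hartmann. Complexity of the two-variable fragment with counting quantifiers. *J. Logic Lang. Inf.* 14, 2005.
17. F. Wolter, M. Zakharyaschev. Interpolant existence is undecidable for two-variable first-order logic with two equivalence relations. DL 2024. arXiv:2404.02683.
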